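\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TN}{\mathbb T_N^d}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jm}{\hat J_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Spectral gap of local mean-field dynamics]{The spectral gap of local mean-field dynamics in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

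\begin{abstract}
We study the Langevin dynamics of unbounded spins on a $d$-dimensional torus of side $N$, with a ferromagnetic Kac interaction of range $R$. If the mean-field free energy has a unique global minimiser, we prove that the spectral gap converges, as $R\uparrow\infty$, to the gap of the McKean--Vlasov equation linearised at this minimiser. This holds uniformly over volumes $N^d\ge \exp(KR^d)$ and in infinite volume, with any number of metastable states. If there is a metastable state, the gap is exponentially small for $N^d\le\exp(cR^d)$, and the logarithmic Sobolev constant tends to zero in all volumes. Freezing a single ball of $O(R^d)$ spins removes the bottleneck in every volume.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the rate of relaxation to equilibrium of the system of stochastic differential equations
\begin{equation}\label{sde}
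\dd\theta_i=\bigl(-\psi'(\theta_i)+h_i(\theta)\bigr)\dd t+\sqrt2\,\dd B_i,
\qquad h_i(\theta)=\sum_{j\in\TN}J_{ij}\theta_j,\qquad i\in\TN .
\end{equation}
Here $\TN=(\Z/N\Z)^d$ with $d\ge1$, the spins $\theta_i$ are real, and the $B_i$ are independent Brownian motions. The potential $\psi$ is a polynomial of even degree at least four with positive leading coefficient. It need not be even, so it may contain an external field. The couplings have an integer range $R\le N/3$:
\[
J_{ij}=R^{-d}J\bigl((i-j)/R\bigr)\quad\text{for } i\ne j,\qquad J_{ii}=0,
\]
where $i-j$ is the shortest representative and $J\not\equiv0$ is an even $C^1$ function supported in the unit ball. We write $\hat J(p)=\int J(x)\cos(p\cdot x)\dd x$, $\hat J_0=\hat J(0)$ and $\Jm=\sup_p\hat J(p)\geq 0$. The process is reversible for the Gibbs measure
\begin{equation}\label{gibbs}
\mu(\dd\theta)\propto\exp\Bigl(-\sum_i\psi(\theta_i)+\frac12\sum_{i,j}J_{ij}\theta_i\theta_j\Bigr)\dd\theta ,
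\end{equation}
and its rate of convergence in $L^2(\mu)$ is the \emph{spectral gap}
\begin{equation}\label{gap}
\lambda_{N,R}=\inf_g\frac{\cE(g)}{\Var_\mu(g)},\qquad \cE(g)=\int|\nabla g|^2\dd\mu .
\end{equation}

Bovier, Ioffe and M\"uller \cite{BIM} studied this system for $J\geq0$ and $N/R$ fixed (with another normalisation, and with the terms $i=j$ included). They proved that on bounded time intervals the empirical measure follows the local \emph{McKean--Vlasov equation}
\begin{equation}\label{mv}
\partial_t\rho=\partial_\theta\bigl(\partial_\theta\rho+(\psi'-h)\rho\bigr),\qquad
h_t(x)=\iint J(x-y)\,\theta\,\rho_t(y,\theta)\,\dd\theta\,\dd y .
\end{equation}
This equation predicts a value for the gap. Let $\nu_h$ be the probability measure with density $\rho_h(\theta)=\e^{h\theta-\psi(\theta)}/Z(h)$, and let $M(h)$ be its mean. The homogeneous stationary solutions of \eqref{mv} are the $\rho_h$ with $h=\hat J_0M(h)$. Their means are the critical points of the free energy
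\[
F(m)=\sup_h\{hm-\log Z(h)\}-\tfrac12\hat J_0m^2 .
\]
Fix a critical point $m_*$, and put $h_*=\hat J_0m_*$ and $\nu_*=\nu_{h_*}$. To first order, a perturbation $-\cos(p\cdot x)\,\partial_\theta(u\rho_{h_*})$ of $\rho_{h_*}$ evolves by
\[
\partial_tu=u''-(\psi'-h_*)u'-\psi''u+\hat J(p)\int u\,\dd\nu_* .
\]
The slowest rate of the linearised equation is therefore
\begin{equation}\label{lstar}
\lambda_*=\inf\Bigl\{\int(u'^2+\psi''u^2)\dd\nu_*-\Jm\Bigl(\int u\,\dd\nu_*\Bigr)^2:\ u\in C_c^\infty(\R),\ \int u^2\dd\nu_*=1\Bigr\}.
\end{equation}

In the scaling of \cite{BIM} the prediction fails as soon as $F$ has two local minima, since the system then has to tunnel between them. We show that it becomes correct again in the thermodynamic limit. Our assumption is
\begin{equation}\label{U}
J\ge0,\ \text{and $m_*$ is the only global minimiser of $F$}. \tag{U}
\end{equation}
The global minimiser is unique for all but countably many values of the external field, and nothing is assumed about the other critical points. Under \eqref{U} we have $\lambda_*\ge0$, with strict inequality exactly when $F''(m_*)>0$. The main result, Theorem~\ref{thm:main}, states that for some $K<\infty$,
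\begin{equation}\label{main}
\lim_{R\to\infty}\ \sup_{N:\,N^d\ge\exp(KR^d)}\ |\lambda_{N,R}-\lambda_*|=0 ,
\end{equation}
and that the gap in infinite volume has the same limit. This is a counterpart, for the relaxation rate, of the theorem of Lebowitz and Penrose \cite{LP} on the free energy.

If $F$ has a second local minimum, the condition on the volume is optimal up to the value of $K$. Indeed, by Theorem~\ref{thm:small}, there is then $c>0$ such that for large $R$,
\[
\lambda_{N,R}\le\e^{-cR^d}\quad\text{whenever}\quad N^d\le\e^{cR^d}.
\]
So the gap \emph{increases} with the volume, from an exponentially small value to $\lambda_*$. The reason is that in a large volume a nucleus of the stable phase appears somewhere almost at once. As long as another phase is present, there is then a moving front, and such a state is far from stationary. Accordingly, one frozen nucleus gives the lower bound $\lambda_*-o(1)$ in every volume (Theorem~\ref{thm:frozen}). None of this prevents a metastable state from lasting very long at a given site, because its density has a huge norm in $L^2(\mu)$.

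Metastability for Kac interactions goes back to Penrose and Lebowitz \cite{PL}; see \cite{DG,BM} for mean-field diffusions and \cite{SS} for the planar Ising model. Functional inequalities uniform in the volume are known for unbounded spins at weak coupling \cite{He,Le}, and for the $\varphi^4$ model when the zero-field susceptibility is finite \cite{BD}. For strict mean-field interactions, inequalities uniform in the number of particles were obtained in \cite{GLWZ,BBD,Mo}. Following a conjecture in \cite{DGPS}, Delgadino, Gvalani and Rosenzweig \cite{DGR} recently identified the limit of the logarithmic Sobolev constant for particles on a torus. Such uniform bounds exclude metastable states. By Theorem~\ref{thm:small}, no criterion that is uniform in $N$ and $R$, or that bounds the logarithmic Sobolev constant uniformly in $R$, can give \eqref{main} when $F$ has several wells. For attractive Ising dynamics, weak mixing implies a positive gap in infinite volume \cite{MO}, but gives no control of its size as the range grows. We know of no earlier lower bound uniform in the range in the presence of a metastable state. We do not determine the best $K$. Nor do we treat phase coexistence, where the answer is expected to depend on the dimension \cite{HF}.

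The proof has three steps. In Section~\ref{sec:stat} we prove a Liouville theorem: a stationary solution of \eqref{mv} that is close to the stable phase on one large ball equals it everywhere. The method is the classical one of sliding a subsolution \cite{AW,BN}. In Section~\ref{sec:nucleus} we deduce from it a Hardy-type inequality for the local field, and from that the sharp lower bound. We use Bochner's formula as in \cite{He,Le}, and absorb the region of negative curvature in the spirit of \cite{ER}. The main new device is a configuration-dependent partition of unity which finds a front at any distance, at a cost independent of that distance. This step needs no ferromagnetism. In Section~\ref{sec:tl} we show that a large torus supplies its own nuclei. Section~\ref{sec:small} contains the results in the opposite direction.

\section{Stationary local McKean--Vlasov equation}\label{sec:stat}

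Throughout, $\eps=R^{-d}$. Constants $C,c>0$ depend only on $d,\psi,J,m_*$ and on the parameters shown as subscripts. The symbol $o(1)$ refers to $R\uparrow\infty$. It is uniform in the volume, and so is the meaning of ``$R$ large''.

\subsection{Single-site measures}

\begin{lemma}\label{lem:single}
The following hold for all $h\in\R$ and all $C^1$ functions $u$ such that $u'$ has polynomial growth.
\begin{itemize}
\item[(i)] $\Var_{\nu_h}(u)\le C\int u'^2\dd\nu_h$.
\item[(ii)] $\Cov_{\nu_h}(u,\theta)=\int u'\tau_h\,\dd\nu_h$, for a function $\tau_h$ with $0\le\tau_h\le C$.
\item[(iii)] $M$ is an analytic bijection of $\R$ with $0<M'\le C$, and $M(h)/h\to0$ as $|h|\to\infty$.
\item[(iv)] $\int\e^{s(\theta-M(h))}\dd\nu_h\le\e^{Cs^2}$ for all $s\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $k\ge1$, $\psi$ differs by a bounded function from a $C^1$ function $V$ such that $V-k\theta^2/2$ is convex. To see this, take the convex envelope of $\psi-k\theta^2/2$. Hence (i) follows from the Bakry--\'Emery and Holley--Stroock criteria \cite{BGL}. The identity in (ii) holds with
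\[
\tau_h(\theta)=\frac1{\rho_h(\theta)}\iint_{s<\theta<t}(t-s)\rho_h(s)\rho_h(t)\,\dd s\,\dd t .
\]
Replacing $\psi$ by $V$ changes this expression by a factor bounded uniformly in $h$. For $V$ the expression is at most $1/k$, as one sees by inserting $t-s\le(V'(t)-V'(s))/k$ and integrating. This proves (ii), and gives $M'=\Var_{\nu_h}(\theta)\le C$, which implies (iv). The mean of the measure proportional to $\e^{h\theta-V}$ is $1/k$-Lipschitz in $h$ and differs from $M(h)$ by at most $C_k$. As $k$ is arbitrary, $M(h)/h\to0$. Finally, $M$ is analytic because $Z$ is, and onto because $\nu_0$ has full support.
\end{proof}

In particular, $F$ is analytic, grows faster than quadratically, and satisfies
\begin{equation}\label{Fprime}
F'(M(s))=s-\hat J_0M(s).
\end{equation}
We can also read off the sign of $\lambda_*$. Let $\partial^*u=-u'+(\psi'-h_*)u$. The first integral in \eqref{lstar} equals $\int(\partial^*u)^2\dd\nu_*$. It is at least $c\int u^2\dd\nu_*$, by (i) and because $\partial^*$ is injective in $L^2(\nu_*)$. Moreover,
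\[
\Bigl(\int u\,\dd\nu_*\Bigr)^2=\Bigl(\int(\theta-m_*)\,\partial^*u\,\dd\nu_*\Bigr)^2\le M'(h_*)\int(\partial^*u)^2\dd\nu_* ,
\]
with equality for $u=\tau_{h_*}$. So $\lambda_*$ has the sign of $1-\Jm M'(h_*)$. For $J\ge0$ this is the sign of $F''(m_*)$.

\subsection{The Liouville property}

We allow a fraction $1-\chi(x)$ of the spins near $x$ to be frozen at the value $m_*$.

\begin{definition}
A \emph{stationary field} is a bounded continuous function $h:\R^d\to\R$ such that, for some measurable $\chi:\R^d\to[0,1]$,
\begin{equation}\label{stat}
h=J*\bigl(\chi M(h)+(1-\chi)m_*\bigr).
\end{equation}
The \emph{Liouville property} holds if there are $\delta_0>0$ and $\ell_0<\infty$ such that every stationary field satisfies
\begin{equation}\label{L}
|h-h_*|\le\delta_0\ \text{on some ball of radius }\ell_0\quad\Longrightarrow\quad h\equiv h_* . \tag{L}
\end{equation}
\end{definition}

Since $M$ is sublinear, all stationary fields satisfy $\|h\|_\infty+\|\nabla h\|_\infty\le C_0$ with one constant $C_0$.

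\begin{theorem}\label{thm:liouville}
Assumption \eqref{U} implies \eqref{L}.
\end{theorem}

The proof rests on a barrier that will be used again in Section~\ref{sec:tl}.

\begin{lemma}\label{lem:barrier}
Assume \eqref{U} and let $\sigma>0$. There is $\eta>0$ such that, for every sufficiently negative $w_\infty$, there is a Lipschitz function $w:\R^d\to[w_\infty,h_*-\eta]$, equal to $w_\infty$ outside a ball, with
\[
J*M(w)\ge w+\eta\qquad\text{and}\qquad w(0)\ge h_*-\sigma .
\]
\end{lemma}

\begin{proof}
Put $m_\sigma=M(h_*-\sigma)<m_*$. By \eqref{U} and the growth of $F$, we can choose $\eta>0$ with
\begin{equation}\label{tilt}
\inf_{m\le m_\sigma}\bigl(F(m)+\eta m\bigr)>F(m_*)+\eta m_* .
\end{equation}
Define $a$ by $w_\infty=\hat J_0a-\eta$. If $w_\infty$ is sufficiently negative, then $a<m_\sigma$ and $M(w_\infty)\ge a$. Let $B$ be a ball of radius $\ell$, and minimise
\[
\mathcal F(m)=\int_B\bigl(F(m)+\eta m\bigr)\dd x+\frac14\iint J(x-y)\bigl(m(x)-m(y)\bigr)^2\dd x\,\dd y
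\]
over measurable $m:\R^d\to[a,m_*]$ equal to $a$ outside $B$. In terms of $v=m-a\in L^2(B)$, this is a continuous convex functional minus the weakly continuous form $\frac12\langle v,J*v\rangle$. Hence a minimiser $m$ exists.

Put $w=J*m-\eta$. This function is Lipschitz, takes values in $[w_\infty,h_*-\eta]$ and equals $w_\infty$ outside a ball. The first variation of $\mathcal F$ is $M^{-1}(m)-w$. Since $M(w)$ takes values in $[a,m_*]$, minimality gives $m=M(w)$ a.e.\ in $B$. Outside $B$ we have $m=a\le M(w)$. Thus $J*M(w)\ge J*m=w+\eta$.

The competitor equal to $m_*$ on $B$ shows that $\mathcal F(m)\le|B|(F(m_*)+\eta m_*)+C_a\ell^{d-1}$. For large $\ell$, \eqref{tilt} therefore rules out that $m\le m_\sigma$ a.e. So $w>h_*-\sigma$ at some point, which we translate to the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
By \eqref{Fprime} and analyticity, there is $\sigma>0$ such that $\hat J_0M(s)>s$ for $s\in[h_*-\sigma,h_*)$. Take $w$ from Lemma~\ref{lem:barrier} with $w_\infty\le-C_0$. Let $\delta_0\le\eta$, and let $\ell_0$ be such that $w(x)=w_\infty$ for $|x|\geq\ell_0$. A stationary field $h$ as in \eqref{L} then satisfies $h\ge w(\cdot-z)$, where $z$ is the centre of the ball.

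Whenever $h\ge w(\cdot-z)$, equation \eqref{stat} and $M(w)\le m_*$ give
\[
h\ge J*M(w(\cdot-z))\ge w(\cdot-z)+\eta .
\]
Hence $h\ge w(\cdot-z')$ for $|z'-z|\le\eta/\mathrm{Lip}(w)$. By iteration this holds for all $z'$, so $s=\inf h\ge h_*-\sigma$. If $s<h_*$, then \eqref{stat} gives $s\ge\hat J_0M(s)>s$, a contradiction. Therefore $h\ge h_*$. The same argument for the potential $\psi(-\theta)$ gives $h\le h_*$, after decreasing $\delta_0$ and increasing $\ell_0$ if necessary.
\end{proof}

\begin{remark}
Property \eqref{L} is not confined to ferromagnets. Suppose that \eqref{U} holds and $F''(m_*)>0$. Decrease $\delta_0$ so that $\hat J_0M'<1$ on $[h_*-\delta_0,h_*+\delta_0]$. Let $\tilde J$ be an admissible kernel of arbitrary sign, with the same integral as $J$ and sufficiently close to it in $C^1$. By compactness and Theorem~\ref{thm:liouville}, a stationary field for $\tilde J$ with $|h-h_*|\le\delta_0$ on a ball of radius $\ell_0$ obeys the same bound on the concentric ball of radius $\ell_0+1$. It thus obeys it everywhere. In this range \eqref{stat} is a contraction, so $h\equiv h_*$.
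\end{remark}

\section{Spectral gap in the presence of a nucleus}\label{sec:nucleus}

In this section $J$ may change sign and $m_*$ is any critical point of $F$. Fix a non-empty set $\Lambda\subset\TN$ and freeze $\theta_i=m_*$ for $i\notin\Lambda$. We now write $\mu$ for the resulting measure \eqref{gibbs} on $\R^\Lambda$, and $\lambda_\Lambda$ for its gap. The periodic system is the case $\Lambda=\TN$. For $i\in\Lambda$, the conditional law of $\theta_i$ given all other spins is $\nu_{h_i}$.

A \emph{test function} is a bounded $C^1$ function on $\R^\Lambda$ with bounded gradient. Derivatives $\partial_j$ refer to $j\in\Lambda$, and $|i-j|$ is the Euclidean distance on the torus. We write $\|g\|$ for the norm in $L^2(\mu)$, and $\|g\|_H^2=\|g\|^2+\cE(g)$. Consider the Hardy-type inequality
\begin{equation}\label{H}
\int g^2\,\one_{\{|h_o-h_*|>\delta\}}\,\dd\mu\le\delta\|g\|_H^2
\quad\text{for all $o\in\Lambda$ and all test functions $g$}. \tag{H$_\delta$}
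\end{equation}
Our first proposition says that this inequality suffices for the sharp lower bound.

\begin{proposition}\label{prop:bochner}
For every $\gamma>0$ there is $\delta>0$ such that, for $R$ large, \eqref{H} implies $\lambda_\Lambda\ge\lambda_*-\gamma$.
\end{proposition}

Now assume \eqref{L}. We define a smooth indicator of the phase $m_*$ near a site. Let $\phi(t)=t^2/(1+t^2)$. Since stationary fields are uniformly Lipschitz, there is $\delta_1>0$ such that each of them satisfies
\begin{equation}\label{delta1}
|h(x)-h_*|>\delta_0\quad\Longrightarrow\quad\int_{|y-x|\le1}\phi(h(y)-h_*)\,\dd y>2\delta_1 .
\end{equation}
Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,\delta_1]$ and to $0$ on $[2\delta_1,\infty)$, and put
\[
G_i=\zeta\Bigl(\eps\sum_{j:\,|j-i|\le(\ell_0+1)R}\phi(h_j-h_*)\Bigr),\qquad i\in\TN .
\]
Then
\begin{equation}\label{dG}
|\partial_jG_i|\le C\eps\,\one_{\{|j-i|\le(\ell_0+2)R\}},
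\end{equation}
and there is a constant $\delta_2>0$ such that
\begin{equation}\label{delta2}
\max_{|j-i|\le(\ell_0+1)R}|h_j-h_*|\le\delta_2\quad\Longrightarrow\quad G_i=1 .
\end{equation}
A \emph{$b$-regular weight} is a family $(\omega_i)_{i\in I}$, $I\subset\TN$, of smooth positive functions of $\theta$ with $\sum_i\omega_i=1$ and $|\partial_j\log\omega_i|\le b$ for all $i,j$. The second proposition says that a nucleus selected by such a weight controls the field at every site, however far away.

\begin{proposition}\label{prop:hardy}
Assume \eqref{L} and let $\delta>0$. For $R$ large, every $b$-regular weight, every $o\in\Lambda$ and every test function $g$,
\[
\int g^2\Bigl(\sum_{i\in I}\omega_iG_i\Bigr)\one_{\{|h_o-h_*|>\delta\}}\,\dd\mu\le C_\delta\bigl(\eps\|g\|_H^2+b^2\|g\|^2\bigr).
\]
\end{proposition}

These two statements give the first result on the gap.

\begin{theorem}\label{thm:frozen}
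Assume \eqref{U}, or more generally \eqref{L}. Then $\lambda_\Lambda\ge\lambda_*-o(1)$, uniformly over all $N$ and all $\Lambda\subset\TN$ whose complement contains a ball of radius $(\ell_0+2)R$. In particular, the bound holds uniformly over all finite subsets of $\Z^d$ with boundary condition $m_*$.
\end{theorem}

\begin{proof}
Let $i$ be the centre of the frozen ball. Then $h_j=h_*+o(1)$ for $|j-i|\le(\ell_0+1)R$, so $G_i\equiv1$ for $R$ large. Apply Proposition~\ref{prop:hardy} with $I=\{i\}$ and $b=0$. For each $\delta$ it gives \eqref{H} for $R$ large, and Proposition~\ref{prop:bochner} applies. A finite subset of $\Z^d$ can be embedded in a sufficiently large torus.
\end{proof}

The next two subsections prove the propositions.

\subsection{Proof of Proposition~\ref{prop:bochner}}

Let $L$ be the generator. It is essentially self-adjoint on $C_c^\infty(\R^\Lambda)$ \cite{BGL}. For $f$ in this space put $f_i=\partial_if$ and $D=\sum_{i,j}\|\partial_jf_i\|^2$. Integration by parts gives Bochner's formula,
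\begin{equation}\label{bochner}
\|Lf\|^2=D+\sum_i\int\psi''(\theta_i)f_i^2\,\dd\mu-\sum_{i,j}J_{ij}\int f_if_j\,\dd\mu .
\end{equation}
Let $E_i$ and $\Cov_i$ denote expectation and covariance given all spins other than $\theta_i$, and put $\bar f_i=E_if_i$. We first replace $f_i$ by $\bar f_i$ in the last sum. For $i\ne j$, Lemma~\ref{lem:single}(i) gives
\begin{align*}
\Bigl|\int(f_if_j-\bar f_i\bar f_j)\,\dd\mu\Bigr|
&=\Bigl|\int\bigl(\Cov_i(f_i,f_j)+\Cov_j(\bar f_i,f_j)\bigr)\dd\mu\Bigr|\\
&\le C\|\partial_if_i\|\,\|\partial_if_j\|+C\|\partial_j\bar f_i\|\,\|\partial_jf_j\| .
\end{align*}
Since $\partial_j\bar f_i=E_i\partial_jf_i+J_{ij}\Cov_i(f_i,\theta_i)$, we have $\|\partial_j\bar f_i\|\le\|\partial_jf_i\|+C|J_{ij}|\,\|\partial_if_i\|$. Multiply by $|J_{ij}|$, sum, and use Cauchy--Schwarz together with $\sum_jJ_{ij}^2\le C\eps$. The total error of the replacement is at most $C\sqrt\eps\,D$.

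The largest eigenvalue of $(J_{ij})$ is at most $\Jm+C/R$. Indeed, identify vectors with step functions on the continuous torus of side $N/R$. By Schur's test, $(J_{ij})$ then differs from convolution with $J$ by at most $C/R$ in operator norm.

For $0\le a<1/2$, let $\lambda(a,h)$ be the infimum, subject to $\int u^2\dd\nu_h=1$, of
\begin{equation}\label{form}
\int\bigl((1-2a)u'^2+\psi''u^2\bigr)\dd\nu_h-(\Jm+a)\Bigl(\int u\,\dd\nu_h\Bigr)^2 .
\end{equation}
For fixed $a>0$ and $R$ large, the two preceding estimates yield
\begin{equation}\label{lower}
\|Lf\|^2\ge aD+\sum_i\int\lambda(a,h_i)f_i^2\,\dd\mu .
\end{equation}
As $\psi''$ is bounded below, $\lambda(a,h)\ge-C$. The substitution $u=v/\sqrt{\rho_h}$ turns \eqref{form} into
\[
\int\Bigl((1-2a)\bigl(v'^2+\tfrac14(\psi'-h)^2v^2\bigr)+(\tfrac12+a)\psi''v^2\Bigr)\dd\theta-(\Jm+a)\Bigl(\int v\sqrt{\rho_h}\,\dd\theta\Bigr)^2 .
\]
With $t=|h-h_*|$ we have $(\psi'-h)^2\ge(1-t)(\psi'-h_*)^2-t$. Also, $\sqrt{\rho_h}$ is continuous in $h$ as an element of $L^2(\R)$. Hence the lower limit of $\lambda(a,h)$ as $(a,h)\to(0,h_*)$ is at least $\lambda(0,h_*)=\lambda_*$.

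Choose $a>0$ and $\delta>0$ such that $\lambda(a,h)\ge\lambda_*-\gamma/2$ for $|h-h_*|\le\delta$. Applying \eqref{H} to each $g=f_i$ in \eqref{lower}, we get
\[
\|Lf\|^2\ge aD+(\lambda_*-\gamma/2)\cE(f)-C\delta\bigl(\cE(f)+D\bigr).
\]
After decreasing $\delta$, the right-hand side is at least $(\lambda_*-\gamma)\cE(f)$. So $-L$ has no spectrum in $(0,\lambda_*-\gamma)$. Its kernel consists of the constants, and the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:hardy}}

We measure the size of the spins near $i$, and the failure of the stationary equation at $i$, by
\[
S_i=\eps\sum_{j\in\TN}\e^{-|j-i|/R}\theta_j^2,\qquad r_i=\sum_{j\in\Lambda}J_{ij}\bigl(\theta_j-M(h_j)\bigr).
\]
Note that $S_j\le\e^{|j-i|/R}S_i$. Both quantities are controlled by the local Dirichlet form
\[
\cE_i(g)=\sum_{j\in\Lambda}\e^{-|j-i|/R}\|\partial_jg\|^2 .
\]

\begin{lemma}\label{lem:local}
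There is a constant $A$ such that, for all $i\in\TN$ and all test functions $g$,
\[
\int g^2\bigl(\one_{\{S_i>A\}}+r_i^2\bigr)\dd\mu\le C\eps\bigl(\|g\|^2+\cE_i(g)\bigr).
\]
\end{lemma}

\begin{proof}
For $j\in\Lambda$, integration by parts gives
\[
\int g^2\theta_j\bigl(\psi'(\theta_j)-h_j\bigr)\dd\mu=\int\bigl(g^2+2g\theta_j\partial_jg\bigr)\dd\mu\le\int g^2(1+\theta_j^2)\,\dd\mu+\|\partial_jg\|^2 .
\]
We have $\eps\sum_j\e^{-|j-i|/R}|\theta_jh_j|\le C_1S_i$ and $\theta\psi'(\theta)\ge(C_1+2)\theta^2-C$. The frozen spins contribute at most $C$ to $S_i$. Summing with the weights $\eps\e^{-|j-i|/R}$ thus gives
\begin{equation}\label{moment}
\int g^2(S_i-C_2)\,\dd\mu\le\eps\,\cE_i(g).
\end{equation}
Put $A=C_2+2$. Apply \eqref{moment} to $g$ times a smooth cutoff that vanishes for $S_i\le A-1$ and equals one for $S_i\ge A$. Since $|\nabla S_i|^2\le4\eps S_i$, the gradient of the cutoff is bounded by $C$. This proves the bound on the first term.

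For the second term, Lemma~\ref{lem:single}(iii) gives $|\partial_jr_i|\le C\eps$. By Lemma~\ref{lem:single}(ii) and Cauchy--Schwarz,
\[
\|gr_i\|^2=\sum_{j\in\Lambda}J_{ij}\int\tau_{h_j}(\theta_j)\,\partial_j(g^2r_i)\,\dd\mu\le C\sqrt{\eps\,\cE_i(g)}\,\|gr_i\|+C\eps\|g\|^2 .
\]
The claim follows by Young's inequality.
\end{proof}

We may assume that $\delta\le\delta_2$. We say that there is a \emph{front} at $i$ on the event
\[
\mathcal D_i=\Bigl\{G_i>0\ \text{ and }\max_{|j-i|\le(\ell_0+2)R}|h_j-h_*|>\delta\Bigr\}.
\]
By the Liouville property a front cannot be nearly stationary, which leads to the next estimate.

\begin{lemma}\label{lem:front}
For $R$ large, all $i\in\TN$ and all test functions $g$,
\[
\int g^2\,\one_{\mathcal D_i}\,\dd\mu\le C_\delta\,\eps\bigl(\|g\|^2+\cE_i(g)\bigr).
\]
\end{lemma}

\begin{proof}
Take $i=0$. For $a\in(0,1)$, let $\mathcal N_a$ be a maximal $aR$-separated subset of the ball of radius $R/a$ around $0$. It has at most $C_a$ points, and $\cE_j\le\e^{1/a}\cE_0$ for each of them. By Lemma~\ref{lem:local} it suffices to find $a$ such that, for all $R\ge1/a$ and all $N$ and $\Lambda$,
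\[
\mathcal D_0\subset\bigcup_{j\in\mathcal N_a}\bigl(\{S_j>A\}\cup\{|r_j|>a\}\bigr).
\]
Suppose that no such $a$ exists. Take a sequence of counterexamples $(R,N,\Lambda,\theta)$ with $a\to0$, and extend them periodically to $\Z^d$. We have $S_j\le\e A$ for all $|j|\le R/a$. Hence the functions
\[
H(x)=\eps\sum_{j\in\Z^d}J(x-j/R)\,\theta_j
\]
and their gradients are bounded by a fixed constant for $|x|\le1/a-1$. Moreover, $h_j=H(j/R)+O(\sqrt\eps)$ there. Along a subsequence, $H$ converges locally uniformly to a bounded function $h$, and the rescaled indicator of $\Lambda$ converges weakly-$*$ to some $\chi$ with values in $[0,1]$. Now
\[
h_j-r_j=\sum_{l}J_{jl}\bigl(\one_\Lambda(l)M(h_l)+\one_{\Lambda^c}(l)\,m_*\bigr).
\]
At the points of $\mathcal N_a$ and their periodic copies we have $|r_j|\le a$, and after rescaling these points become dense in $\R^d$. So $h$ is a stationary field.

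Since $G_0>0$ along the sequence, $\int_{|y-x|\le1}\phi(h-h_*)\,\dd y\le2\delta_1$ whenever $|x|\le\ell_0$. By \eqref{delta1} and \eqref{L}, $h\equiv h_*$. This contradicts the second condition in the definition of $\mathcal D_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
Fix $i\in I$ and a shortest nearest-neighbour path from $i$ to $o$. Keep every $R$-th site and the endpoint, and call the sites obtained $i=i_0,\dots,i_n=o$. Define a probability vector that depends on the configuration by
\[
\pi^i_k\ \propto\ \exp\Bigl(\sum_{l=1}^k(2G_{i_l}-1)\Bigr),\qquad k=0,\dots,n .
\]
A ball of radius $(\ell_0+2)R$ contains at most $C$ of the sites $i_l$. So \eqref{dG} gives $|\partial_j\log\pi_k^i|\le C\eps$, whatever the length of the path.

We claim that $\pi^i$ finds a front:
\begin{equation}\label{find}
G_i>0\ \text{ and }\ |h_o-h_*|>\delta\quad\Longrightarrow\quad\sum_{k=0}^n\pi^i_k\,\one_{\mathcal D_{i_k}}\ge\frac13 .
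\end{equation}
Let $P=\{k:G_{i_k}>0\}$, and let $P'\subset P$ be the set of $k$ for which $\mathcal D_{i_k}$ occurs. If $k\in P\setminus P'$, then $k<n$ because $|h_o-h_*|>\delta$, and $G_{i_{k+1}}=1$ by \eqref{delta2}. Hence for each $k\in P$ there is a first $k'\ge k$ in $P'$, and $\pi^i_k=\e^{-(k'-k)}\pi^i_{k'}$. It follows that $\pi^i(P')\ge(1-\e^{-1})\pi^i(P)$. Next, since $0\in P$, for each $k$ there is a last $k'\le k$ in $P$, and $\pi^i_k=\e^{-(k-k')}\pi^i_{k'}$. Thus $\pi^i(P)\ge1-\e^{-1}$. As $(1-\e^{-1})^2>1/3$, this proves \eqref{find}.

The functions $p_{ik}=\omega_i\pi_k^i$ sum to one and satisfy $|\partial_j\log p_{ik}|\le b+C\eps$. Since $\sum_j\e^{-|j|/R}\le C/\eps$,
\[
\cE_{i_k}\bigl(g\sqrt{p_{ik}}\bigr)\le2\int p_{ik}|\nabla g|^2\dd\mu+\frac C\eps(b+\eps)^2\int p_{ik}\,g^2\,\dd\mu .
\]
By \eqref{find}, the integral in the proposition is at most $3\sum_{i,k}\int g^2p_{ik}\one_{\mathcal D_{i_k}}\dd\mu$. Applying Lemma~\ref{lem:front} to each $g\sqrt{p_{ik}}$ and summing over $i$ and $k$ completes the proof.
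\end{proof}

\section{The thermodynamic limit}\label{sec:tl}

From now on $\Lambda=\TN$ and \eqref{U} holds. In a large volume a nucleus need not be imposed, since it can be selected from the configuration.

\begin{proposition}\label{prop:nucl}
There is $K<\infty$ with the following property. For every $\ell\ge1$, all $R$ large depending on $\ell$, and all $N$ with $N^d\ge\e^{KR^d}$, there is a $C\ell^{-d}$-regular weight $(\omega_i)$ such that, for all test functions $g$,
\[
\int g^2\,\one_{\{\sum_i\omega_iG_i<1/4\}}\,\dd\mu\le C_\ell\,\eps\,\|g\|_H^2 .
\]
\end{proposition}

The proof is given in Subsection~\ref{sub:nucl}. By \eqref{moment} with $g=1$ and translation invariance, $\int\theta_0^2\,\dd\mu\le C$. For fixed $R$, the periodic extensions of the measures $\mu$ to $\R^{\Z^d}$ are therefore tight. Let $\mu_\infty$ be any weak limit point as $N\uparrow\infty$. Define its gap $\lambda_{\infty,R}$ by \eqref{gap}, with the infimum taken over test functions of finitely many spins.

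\begin{theorem}\label{thm:main}
Assume \eqref{U}. There is $K<\infty$ such that
\[
\lim_{R\to\infty}\ \sup_{N:\,N^d\ge\exp(KR^d)}|\lambda_{N,R}-\lambda_*|=0 .
\]
Moreover, $\lim_{R\to\infty}\lambda_{\infty,R}=\lambda_*$ for every choice of the limit points $\mu_\infty$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and let $N^d\ge\e^{KR^d}$. By Theorem~\ref{thm:liouville} and Propositions~\ref{prop:hardy} and~\ref{prop:nucl},
\[
\int g^2\,\one_{\{|h_o-h_*|>\delta\}}\,\dd\mu\le\bigl(C_\ell\,\eps+C_\delta\,\eps+C_\delta\,\ell^{-2d}\bigr)\|g\|_H^2 .
\]
Choosing first $\ell$ and then $R$ large, we obtain \eqref{H}. Proposition~\ref{prop:bochner} gives $\lambda_{N,R}\ge\lambda_*-o(1)$. For a test function of finitely many spins, both sides of the Poincar\'e inequality pass to the weak limit. So $\lambda_{\infty,R}\ge\lambda_*-o(1)$ as well.

For the upper bound, \eqref{H} with $g=1$ shows that $h_i\to h_*$ in probability, uniformly in $i$ and in the admissible $N$. The conditional law of $\theta_i$ is $\nu_{h_i}$. Hence the law of $(\theta_i,\theta_j)$ converges to $\nu_*\otimes\nu_*$ in total variation, uniformly in $i\ne j$. Let $u$ be as in \eqref{lstar}, let $v$ be a primitive of $u$, and put $f=\sum_{i\in\Delta}v(\theta_i)$. Here $\Delta$ is either the whole torus or a cube of side $R^2$. In both cases $|\Delta|^{-1}\sum_{i,j\in\Delta}J_{ij}\to\hat J_0=\Jm$. Formula \eqref{bochner} holds for $f$, and $\cE(f)^2\le\|Lf\|^2\Var_\mu(f)$ by Cauchy--Schwarz. Thus $\cE(f)=|\Delta|(1+o(1))$ and
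\[
\frac{\cE(f)}{\Var_\mu(f)}\le\frac{\|Lf\|^2}{\cE(f)}=\int(u'^2+\psi''u^2)\dd\nu_*-\Jm\Bigl(\int u\,\dd\nu_*\Bigr)^2+o(1).
\]
When $\Delta$ is the cube, $f$ does not depend on $N$, so the bound also holds for $\mu_\infty$. It remains to optimise over $u$.
\end{proof}

\begin{remark}
If $m_*$ is the only critical point of $F$, then $\lambda_{N,R}\to\lambda_*$ uniformly over all $N\ge3R$. In that case the last step of the proof of Theorem~\ref{thm:liouville} shows that $h_*$ is the only stationary field. Lemma~\ref{lem:front} then holds without the condition $G_i>0$, and gives \eqref{H} directly.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:nucl}}\label{sub:nucl}

To \emph{update} a site $j$ means to replace $\theta_j$ by $q(h_j(\theta),U)$. Here $q(h,\cdot)$ is the quantile function of $\nu_h$, and $U$ is a new independent uniform variable. An update preserves $\mu$, and $q$ is increasing in $h$. The next lemma produces a nucleus of any size $\ell$ at an exponential cost that does not depend on $\ell$.

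\begin{lemma}\label{lem:grow}
There are constants $\kappa<\infty$ and $\ell_1\ge\ell_0+2$ such that the following holds for every $\ell\ge1$, all $R$ large depending on $\ell$, and $N\ge4(\ell+\ell_1)R$. Let $B\subset Q$ be the balls of radii $\ell R$ and $(\ell+\ell_1)R$ around $0$. There is a deterministic sequence of sites of $Q$, in which each site appears at most $C_\ell$ times, with this property. If $S_j(\theta)\le\e A$ for all $j\in Q$, then, with probability at least $\e^{-\kappa R^d}$, updating along the sequence leads from $\theta$ to a configuration with $G_i=1$ for all $i\in B$.
\end{lemma}

\begin{proof}
The initial configuration satisfies $\sum_lJ_{jl}\theta_l^2\le C_3$ for $j\in Q$. Apply Lemma~\ref{lem:barrier} with $\sigma=\delta_2$. Choose $w_\infty$ so negative that $\alpha=-M(w_\infty)$ is positive and $C_3/(4\alpha)\le\eta/8$. By reflecting the spins we obtain in the same way an upper barrier, and we may use a common $\eta$ for both. Let both be constant outside the ball of radius $\ell_2$, and put $\ell_1=\ell_0+\ell_2+2$. None of these choices depends on $\ell$. We give the argument for the lower barrier. The upper one is treated symmetrically, with the same updates.

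First update once each site with $|j|\le\ell_2R$, and require all new values to lie in $[M(h_*-\eta),M(h_*+\eta)]$. As long as this succeeds, the fields in $Q$ stay bounded by a constant. So it succeeds at all these sites with probability at least $\e^{-C_4R^d}$, where $C_4$ does not depend on $\ell$. Since $w\le h_*-\eta$ and $\theta_j\ge-\alpha-\theta_j^2/(4\alpha)$, the resulting configuration is at least
\[
\xi^0_j=M(w(j/R))-\theta_j^2/(4\alpha)
\]
at every site. Here $\theta$ still denotes the initial configuration.

Next we let the nucleus grow. Let $t\in(0,1]$ be such that both barriers vary by at most $\eta/2$ over a distance $t$, and put $W_k(x)=\max_{|z|\le kt}w(x-z)$. Then
\begin{equation}\label{Wk}
W_{k-1}\le W_k\le W_{k-1}+\eta/2,\qquad J*M(W_k)\ge W_k+\eta .
\end{equation}
Let $k_*=\lceil(\ell+\ell_0+1)/t\rceil$. For $k\le k_*$ we have $W_k(j/R)=w_\infty$ outside $Q$. Perform $k_*$ sweeps, each updating all sites of $Q$ in a fixed order. Alongside, run an auxiliary configuration $\xi$ started from $\xi^0$: when $j$ is updated in sweep $k$ with the variable $U$, replace $\xi_j$ by $q(W_k(j/R),U)$.

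At any moment of sweep $k$, the coordinates $\xi_l$ are independent, with means at least $M(W_{k-1}(l/R))-\theta_l^2/(4\alpha)$. By \eqref{Wk}, for $j\in Q$ and $R$ large,
\[
\mathbb E\,h_j(\xi)\ge W_{k-1}(j/R)+\eta-\eta/8-o(1)\ge W_k(j/R)+\eta/4 .
\]
By Lemma~\ref{lem:single}(iv), the probability that $h_j(\xi)<W_k(j/R)$ is at most $\e^{-cR^d}$. A union bound over at most $C_\ell R^{2d}$ pairs of a moment and a site shows that, with probability $1-o(1)$, this never happens. This event is independent of the first stage.

If both events occur, the true configuration stays above $\xi$. This follows by induction over the updates, since $J\ge0$ and $q$ is increasing. At the end, therefore,
\[
h_j\ge W_{k_*}(j/R)\ge w(0)\ge h_*-\delta_2\qquad\text{for }|j|\le(\ell+\ell_0+1)R .
\]
The upper barrier gives $h_j\le h_*+\delta_2$ at the same sites. By \eqref{delta2}, the lemma holds with $\kappa=C_4+1$.
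\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nucl}]
Put $K=\kappa+2$ and $n=\lceil\e^{(\kappa+1)R^d}\rceil$. For $R$ large, the torus contains $n$ disjoint translates $Q_1,\dots,Q_n$ of $Q$. Let $B_a\subset Q_a$ be the corresponding translates of $B$, and let $\bar G_a$ be the average of $G_i$ over $i\in B_a$. By \eqref{dG}, $\bar G_a$ depends only on the spins in $Q_a$, and $|\partial_j\bar G_a|\le C\eps\ell^{-d}$. With $s=2\log(2n)\le C/\eps$, define
\[
\omega_i=\frac1{|B|}\,\frac{\exp(s\bar G_a)}{\sum_{a'}\exp(s\bar G_{a'})},\qquad i\in B_a .
\]
This weight is $C\ell^{-d}$-regular. If some $\bar G_a$ equals one, then the balls with $\bar G_{a'}\le1/2$ carry total weight at most $n\e^{-s/2}=1/2$, so that $\sum_i\omega_iG_i\ge1/4$. It therefore suffices to bound the integral of $g^2$ over the event $E=\{\bar G_a<1\text{ for all }a\}$.

Let $T_a=\{S_j\le\e A\text{ for all }j\in Q_a\}$. Lemma~\ref{lem:local}, applied on an $R$-net of $Q_a$, gives
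\begin{equation}\label{tame}
\int g^2\,\one_{T_a^c}\,\dd\mu\le C_\ell\,\eps\,\|g\|_H^2 .
\end{equation}
Let $\theta$ have law $\mu$, and let $\theta^a$ be obtained from it by the updates of Lemma~\ref{lem:grow} in $Q_a$. All intermediate configurations have law $\mu$. By Lemma~\ref{lem:single}(i), the change of $g$ in an update of $j$ has mean square at most $C\|\partial_jg\|^2$. Hence
\[
\mathbb E\bigl[(g(\theta)-g(\theta^a))^2\bigr]\le C_\ell R^d\sum_{j\in Q_a}\|\partial_jg\|^2 .
\]
If $\theta\in E$ and $\bar G_a(\theta^a)=1$, then $\theta^a$ belongs to $E_a=\{\bar G_a=1,\ \bar G_{a'}<1\text{ for all }a'\ne a\}$. So Lemma~\ref{lem:grow} yields
\begin{align*}
\e^{-\kappa R^d}\int g^2\,\one_{E\cap T_a}\,\dd\mu
&\le\mathbb E\bigl[g(\theta)^2\,\one_{E_a}(\theta^a)\bigr]\\
&\le2\int g^2\,\one_{E_a}\,\dd\mu+C_\ell R^d\sum_{j\in Q_a}\|\partial_jg\|^2 .
\end{align*}
The events $E_a$ are disjoint, and so are the sets $Q_a$. Averaging over $a$ and using \eqref{tame}, we find
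\[
\int g^2\,\one_E\,\dd\mu\le C_\ell\Bigl(\eps+\frac{R^d\e^{\kappa R^d}}n\Bigr)\|g\|_H^2\le C_\ell\,\eps\,\|g\|_H^2 . \qedhere
\]
\end{proof}

\section{Small volumes and the logarithmic Sobolev constant}\label{sec:small}

Finally, we show that Theorem~\ref{thm:main} can neither be extended to all volumes nor strengthened to a uniform logarithmic Sobolev inequality. Let $\mathcal H(P|\mu)$ be the relative entropy and $\mathcal I(P|\mu)=\int|\nabla\log(\dd P/\dd\mu)|^2\dd P$ the Fisher information. Let $\lambda^{\rm LS}_{N,R}$ be the largest constant such that $2\lambda^{\rm LS}_{N,R}\mathcal H(P|\mu)\le\mathcal I(P|\mu)$ for all $P$.

\begin{theorem}\label{thm:small}
Assume \eqref{U}, and suppose that $F$ has a local minimum at some $m\ne m_*$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\lambda_{N,R}\le\e^{-cR^d}$ for $R$ large and $N^d\le\e^{cR^d}$.
\item[(ii)] $\lim_{R\to\infty}\sup_{N\ge3R}\lambda^{\rm LS}_{N,R}=0$.
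\end{itemize}
\end{theorem}

\begin{proof}
(i) Between the two local minima, $F'$ takes first a positive and later a negative value. By \eqref{Fprime} there are $s<s'$ with $\hat J_0M(s)<s$ and $\hat J_0M(s')>s'$. The non-empty open sets $\{\max_ih_i<s\}$ and $\{\min_ih_i>s'\}$ are disjoint, so one of them has measure at most $1/2$. The two cases are symmetric, so assume this for the first set and call it $\Omega$.

Under $\mu(\cdot\,|\,\Omega)$, the law of $\theta_j$ given all other spins is $\nu_{h_j}$ conditioned on a lower half-line, and $h_j<s$. It is thus stochastically dominated by $\nu_s$. Revealing the spins one at a time shows that $\mu(\cdot\,|\,\Omega)$ is dominated by the product measure with marginals $\nu_s$. With $t=(s-\hat J_0M(s))/2$, Lemma~\ref{lem:single}(iv) gives, for $R$ large,
\[
\mu\bigl(\max\nolimits_ih_i>s-t\,\big|\,\Omega\bigr)\le N^d\e^{-c'R^d}.
\]
Let $c=c'/3$ and $N^d\le\e^{cR^d}$. Let $g$ be the function of $\max_ih_i$ that equals one below $s-t$, vanishes above $s$, and is linear in between. Then $\cE(g)\le C\mu(\Omega)\e^{-2cR^d}$, while $\Var_\mu(g)\ge\mu(g=1)\mu(g=0)\ge\mu(\Omega)/4$. This proves (i).

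(ii) We test with a product measure, as in \cite{DGPS}. Let $P_m$ have independent spins of law $\nu_h$, where $h=\hat J_0m$, so that $M(h)=m$. Then
\[
\mathcal I(P_m|\mu)=\sum_i\int(h_i-h)^2\dd P_m=N^d\,o(1).
\]
On the other hand, with $P_{m_*}$ defined in the same way,
\[
\mathcal H(P_m|\mu)\ge\mathcal H(P_m|\mu)-\mathcal H(P_{m_*}|\mu)=N^d\bigl(F(m)-F(m_*)+o(1)\bigr).
\]
Since $F(m)>F(m_*)$, the claim follows.
\end{proof}

\end{document}
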